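\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,textwidth=14cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Ge}{\Gamma_{\epsilon}}
\newcommand{\Oh}{\widehat{\Omega}_{\epsilon}}
\newcommand{\te}{\mathcal{T}_{\epsilon}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\hd}{\widehat{D}}
\newcommand{\ini}{\mathrm{in}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Homogenization of a connected-disconnected porous medium with nonlinear dynamic Wentzell-interface condition: a short proof via cell means}
\author{Claude}
\date{Autonomous unpublished manuscript}

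\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gahn's homogenization theorem for a reaction-diffusion system in a connected matrix with periodic inclusions, coupled by nonlinear dynamic Wentzell conditions. The mean value of the solution over an inclusion and its boundary solves the macroscopic ordinary differential equation up to a small error. Gronwall's inequality therefore gives strong convergence in the inclusions, and no compactness argument is needed there. In the matrix, strong convergence follows from Rellich's theorem and a cosine expansion in time. We obtain all convergences of the original theorem, and the convergence in the inclusions is strong in $L^2$ and not only in $L^p$ for $p<2$.
\end{abstract}

\section{Introduction}

We consider a medium consisting of a connected matrix $\Omega_\e^1$ and a union $\Omega_\e^2$ of $\e$-periodically placed inclusions. In each phase a concentration diffuses and reacts. Its trace on the interface $\Ge$ solves a surface reaction-diffusion equation, which is driven by the normal flux and by a nonlinear function of both traces. Gahn \cite{Gahn} introduced this model to describe metabolic processes in cells. He proved that, as $\e\to0$, its solutions converge to the solution of a parabolic equation coupled to an ordinary differential equation \cite[Theorem 2, with Proposition 5 and Corollary 1]{Gahn}. Our purpose is to prove this theorem in a simpler way.

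The difficulty lies in the nonlinear terms, which require strong convergence. A gradient bound does not give it in $\Omega_\e^2$, because it says nothing about oscillations from one inclusion to the next. The proof in \cite{Gahn}, the only one we know, controls these oscillations by an energy estimate for differences of shifted solutions. It transfers that estimate to the unfolded sequence, and then applies Simon's theorem \cite{Simon} and a Banach-valued Kolmogorov theorem \cite{GahnNeussRadu} in fractional Sobolev spaces. For the gradients it relies on the bulk-surface compactness theory of \cite{Gahn2019}.

Nonlinear interface conditions in this geometry, without surface diffusion, were treated earlier in \cite{GNK}. For slow diffusion, of order $\e^2$, it is known that stability can replace compactness. Ptashnyk and Roose \cite{Ptashnyk} show that the unfolded solutions form a Cauchy sequence, and Mielke, Reichelt and Thomas \cite{MRT} compare them with the limit by a Gronwall estimate. Eden \cite{Eden} first proves compactness in the outer phase and transfers it to the inclusions by a stability estimate for the cell problem. We follow this principle. In our scaling, stability is only needed for a scalar ordinary differential equation.

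Our other tools are classical as well. Splitting an unfolded function into its mean and a fluctuation, and finding the periodicity of the limit on the cell faces, are basic steps of the unfolding method \cite{CDG}; see \cite{DLT} for two-component media. Treating bulk and interface by one measure follows \cite{BouchitteFragala,Zhikov}. The extension operator is that of \cite{CSJP}, and obtaining compactness from Fourier analysis in time goes back to J.-L.~Lions \cite[Chapter 1]{Lions}.

The whole proof is based on the splitting
\[
\te u_\e^j=m_\e^j+\e Z_\e^j ,
\]
where $\te$ is the unfolding operator, $m_\e^j$ is the mean over bulk and interface in one cell, and $Z_\e^j$ is bounded by Poincar\'e's inequality. The key point is that the indicator function of a single inclusion is an admissible test function. It removes both diffusion terms and leaves an ordinary differential equation for $m_\e^2$. The weak limits of $Z_\e^j$ give the bulk and surface gradients together. We need no shift estimates, fractional spaces or vector-valued compactness theorems, and no result from \cite{Gahn} or \cite{Gahn2019}. Besides elementary functional analysis we use the Poincar\'e, trace, extension, density and Rellich theorems for $H^1$ on fixed Lipschitz domains, and the solvability of linear parabolic problems.

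Section \ref{SecModel} describes the model, and Section \ref{SecExistence} contains its weak formulation and the energy estimate. Strong convergence is proved in Section \ref{SecCompactness}. The homogenization theorem is stated and proved in Section \ref{SecMacro}, and discussed in Section \ref{SecDiscussion}. Appendix \ref{AppTwoScale} relates unfolding to two-scale convergence. Appendix \ref{AppCriterion}, which is not used elsewhere, shows that the same tools give the general compactness criterion \cite[Theorem 1]{Gahn}.

\section{The microscopic model}\label{SecModel}

We first fix the geometry, and then the equations and the data. Throughout, $j\in\{1,2\}$, and constants $C$ do not depend on $\e$.

\subsection{The microscopic geometry}

Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, $Q:=(0,T)\times\Omega$ and $Y:=(0,1)^n$. Let $Y_2$ be a domain with $\overline{Y_2}\subset Y$ and $C^{1,1}$-boundary $\Gamma$, such that $Y_1:=Y\setminus\overline{Y_2}$ is connected. For a null sequence of parameters $\e\in(0,1]$ put $K_\e:=\{k\in\Z^n:\e(k+Y)\subset\Omega\}$ and
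\[
\Omega_\e^2:=\bigcup_{k\in K_\e}\e(k+Y_2),\qquad
\Omega_\e^1:=\Omega\setminus\overline{\Omega_\e^2},\qquad
\Ge:=\partial\Omega_\e^2 .
\]
We also write $\Oh:=\bigcup_{k\in K_\e}\e(k+Y)$ and $\Lambda_\e:=\Omega\setminus\Oh$. Then $\Lambda_\e\subset\Omega_\e^1$ and $|\Lambda_\e|\to0$.

\subsection{The microscopic equations}

The unknown $u_\e=(u_\e^1,u_\e^2)$ solves
\begin{equation}\label{Micro}
\begin{aligned}
\partial_tu_\e^j-\nabla\cdot(D_\e^j\nabla u_\e^j)&=f_\e^j(u_\e^j)&&\text{in }(0,T)\times\Omega_\e^j,\\
\e\big(\partial_tu_\e^j-\nabla_{\Ge}\cdot(D_{\Ge}^j\nabla_{\Ge}u_\e^j)-h_\e^j(u_\e^1,u_\e^2)\big)&=-D_\e^j\nabla u_\e^j\cdot\nu&&\text{on }(0,T)\times\Ge,\\
D_\e^1\nabla u_\e^1\cdot\nu&=0&&\text{on }(0,T)\times\partial\Omega,\\
\big(u_\e^j,u_\e^j|_{\Ge}\big)(0)&=\big(u_{\e,\ini}^j,u_{\e,\ini,\Gamma}^j\big).
\end{aligned}
\end{equation}
Here $\nu$ is the outer normal of $\Omega_\e^j$ and $\nabla_{\Ge}$ is the tangential gradient. The coefficients $D_\e^j$, $D_{\Ge}^j$, $f_\e^j$, $h_\e^j$ are obtained by putting $y=x/\e$ in functions $D^j(y)$, $D_\Gamma^j(y)$, $f^j(t,y,z)$, $h^j(t,y,z_1,z_2)$, which are measurable and $Y$-periodic in $y$.

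\medskip\noindent\textbf{Assumptions on the data:}
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The matrices $D^j$ on $Y_j$ and $D_\Gamma^j$ on $\Gamma$ are bounded and symmetric. The first is uniformly positive definite on $\R^n$. The second maps the tangent spaces of $\Gamma$ into themselves and is uniformly positive definite on them.
\item\label{A2} The functions $f^j$ and $h^j$ are Lipschitz continuous in $z$ and $(z_1,z_2)$, uniformly in $(t,y)$. The functions $f^j(\cdot,\cdot,0)$ and $h^j(\cdot,\cdot,0,0)$ are bounded.
\item\label{A3} We have $\|u_{\e,\ini}^j\|_{L^2(\Omega_\e^j)}+\sqrt\e\,\|u_{\e,\ini,\Gamma}^j\|_{L^2(\Ge)}\le C$. The sequences $u_{\e,\ini}^j$ and $u_{\e,\ini,\Gamma}^j$ converge in the two-scale sense (Appendix \ref{AppTwoScale}) to functions $u_\ini^j$ and $u_{\ini,\Gamma}^j$ in $L^2(\Omega)$. For $j=2$ both convergences are strong.
\end{enumerate}
The assumptions of \cite{Gahn} imply these. The cells cut by $\partial\Omega$ contain no inclusion, so we regard $D^1$ and $f^1$ as extended to $Y$ in any way that preserves \ref{A1} and \ref{A2}. The limit does not depend on this extension.

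\section{Weak solutions and \textit{a priori} estimates}\label{SecExistence}

In this section we write the bulk and surface equations as one variational equation and derive the only energy estimate that we need.

\subsection{Function spaces}

Define the measures
\[
\mu_\e^j:=dx|_{\Omega_\e^j}+\e\,d\sigma|_{\Ge},\qquad
\mu^j:=dy|_{Y_j}+d\sigma|_\Gamma .
\]
The mass of $\mu^j$ is $\theta_j:=|Y_j|+|\Gamma|$, and the mass of $\mu_\e^j$ is bounded in $\e$. Set $\LL_{j,\e}:=L^2(\mu_\e^j)$ and $\LL_j:=L^2(\mu^j)$. An element of these spaces has a bulk part and an interface part, and we combine our objects accordingly:
\[
\begin{array}{c|cccc}
&\DD v&A^j(y)&g^j(t,y,z_1,z_2)&U_\e^j\\[2pt]\hline
\rule{0pt}{12pt}\text{bulk}&\nabla v&D^j(y)&f^j(t,y,z_j)&u_{\e,\ini}^j\\[2pt]
\text{interface}&\nabla_{\Ge}v&D_\Gamma^j(y)&h^j(t,y,z_1,z_2)&u_{\e,\ini,\Gamma}^j
\end{array}
\]
Again $A_\e^j$ and $g_\e^j$ are obtained by putting $y=x/\e$. Let
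\[
\HH_{j,\e}:=\{v\in H^1(\Omega_\e^j):v|_{\Ge}\in H^1(\Ge)\},\qquad
\|v\|_{\HH_{j,\e}}^2:=\|v\|_{\LL_{j,\e}}^2+\|\DD v\|_{\LL_{j,\e}}^2,
\]
where the interface part of $v$ is its trace. This separable Hilbert space contains the smooth functions on $\R^n$, so it is dense in $\LL_{j,\e}$. Thus $(\HH_{j,\e},\LL_{j,\e},\HH_{j,\e}')$ is a Gelfand triple.

On the reference cell we define $\DD_y$ and $\HH_j$ in the same way. Let $\HH_1^\#\subset\HH_1$ consist of the functions with equal traces on opposite faces of $Y$, and let $\HH_2^\#:=\HH_2$. With the mean $M_j\psi:=\theta_j^{-1}\int\psi\,d\mu^j$ we have
\begin{equation}\label{Poincare}
\|\psi-M_j\psi\|_{\HH_j}\le C\|\DD_y\psi\|_{\LL_j}\qquad(\psi\in\HH_j).
\end{equation}
Indeed, with the mean over $Y_j$ in place of $M_j\psi$, this follows from the Poincar\'e and trace inequalities on $Y_j$, and $M_j\psi$ is the constant closest to $\psi$ in $\LL_j$.

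\subsection{Existence, uniqueness and \textit{a priori} estimates}

As in \cite{Gahn}, a weak solution of \eqref{Micro} is a pair $u_\e^j\in L^2(0,T;\HH_{j,\e})\cap H^1(0,T;\HH_{j,\e}')$ with $u_\e^j(0)=U_\e^j$ such that, for almost every $t$ and all $\phi\in\HH_{j,\e}$,
\begin{equation}\label{Weak}
\langle\partial_tu_\e^j,\phi\rangle+\int A_\e^j\DD u_\e^j\cdot\DD\phi\,d\mu_\e^j=\int g_\e^j(u_\e)\,\phi\,d\mu_\e^j .
\end{equation}
For $\phi\in C^1([0,T];\HH_{j,\e})$ with $\phi(T)=0$, integration by parts in time gives
\begin{equation}\label{WeakInt}
\int_0^T\!\!\int\Big(-u_\e^j\partial_t\phi+A_\e^j\DD u_\e^j\cdot\DD\phi-g_\e^j(u_\e)\phi\Big)d\mu_\e^j\,dt=\int U_\e^j\phi(0)\,d\mu_\e^j .
\end{equation}

We recall the linear theory \cite[Chapter III]{Showalter}. For a Gelfand triple $(V,H,V')$ of separable Hilbert spaces, every $v\in L^2(0,T;V)\cap H^1(0,T;V')$ lies in $C([0,T];H)$ and satisfies $\frac{d}{dt}\|v\|_H^2=2\langle\partial_tv,v\rangle$. If $a$ is a bounded bilinear form on $V$ with $a(v,v)+\|v\|_H^2\ge c\|v\|_V^2$ for some $c>0$, then $\partial_tv+a(v,\cdot)=F$ has exactly one solution in this class for every $F\in L^2(0,T;V')$ and every initial value in $H$.

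\begin{proposition}\label{PropApriori}
Problem \eqref{Micro} has a unique weak solution, and
\begin{equation}\label{Apriori}
\|u_\e^j\|_{L^2(0,T;\HH_{j,\e})}+\|\partial_tu_\e^j\|_{L^2(0,T;\HH_{j,\e}')}+\|g_\e^j(u_\e)\|_{L^2(0,T;\LL_{j,\e})}\le C .
\end{equation}
\end{proposition}

\begin{proof}
Let $\|\cdot\|$ be the norm of $X:=\LL_{1,\e}\times\LL_{2,\e}$. By \ref{A2}, the map $g_\e=(g_\e^1,g_\e^2)$ is Lipschitz on $X$, uniformly in $t$ and $\e$, and $\|g_\e(v)\|\le C(1+\|v\|)$. For $v\in C([0,T];X)$ let $Sv$ solve \eqref{Weak} with right-hand side $g_\e(v)$ and the given initial values. Testing the equation for $Sv-Sw$ with $Sv-Sw$ gives $\|(Sv-Sw)(t)\|\le C\int_0^t\|v-w\|\,ds$. So a power of $S$ is a contraction, and $S$ has a unique fixed point $u_\e$.

Taking $\phi=u_\e^j$ in \eqref{Weak} and summing over $j$ gives, with some $c>0$,
\[
\frac{d}{dt}\|u_\e\|^2+c\sum_j\|\DD u_\e^j\|_{\LL_{j,\e}}^2\le C(1+\|u_\e\|^2).
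\]
Gronwall's inequality and \ref{A3} bound the first and third terms in \eqref{Apriori}. Then \eqref{Weak} bounds the second.
\end{proof}

\section{Two-scale compactness and strong convergence}\label{SecCompactness}

We now prove that the unfolded solutions converge strongly, first in the matrix and then in the inclusions. For a function $v$ on $\Omega_\e^j\cup\Ge$ and $y\in Y_j\cup\Gamma$, the unfolding operator is given by
\[
\te v(x,y):=v(\e k+\e y)\quad\text{if }x\in\e(k+Y),\ k\in K_\e,\qquad
\te v(x,y):=0\quad\text{if }x\in\Lambda_\e .
\]
Time is a parameter. The operator $\te$ commutes with products and with the trace on the interface. A change of variables in each cell gives
\begin{equation}\label{Unfold}
\int v\,d\mu_\e^j=\int_\Omega\int\te v\,d\mu^j\,dx+\delta_{j1}\int_{\Lambda_\e}v\,dx,\qquad
\DD_y\te v=\e\,\te\DD v .
\end{equation}
If $v$ is continuous on $\overline Q$, then $\te v-v\to0$ uniformly for $x\in\Oh$. By density and \eqref{Unfold}, $\te v\to v$ in $L^2(Q\times Y_j)$ for every $v\in L^2(Q)$.

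\begin{lemma}\label{LemSplit}
Let $\|v_\e\|_{L^2(0,T;\HH_{j,\e})}\le C$, and define $m_\e$ and $Z_\e$ by
\[
m_\e(t,x):=M_j\,\te v_\e(t,x,\cdot),\qquad \te v_\e=m_\e+\e Z_\e .
\]
Then $\DD_yZ_\e=\te\DD v_\e$, and $Z_\e$ is bounded in $L^2(Q;\HH_j)$. In particular, for $v_0\in L^2(Q)$ the following are equivalent:
\[
\te v_\e\to v_0\text{ in }L^2(Q\times Y_j),\qquad
m_\e\to v_0\text{ in }L^2(Q),\qquad
\te v_\e\to v_0\text{ in }L^2(Q;\HH_j).
\]
\end{lemma}

\begin{proof}
The identity and the bound $\|\DD_yZ_\e\|_{L^2(Q;\LL_j)}\le C$ follow from \eqref{Unfold}. Since $M_jZ_\e=0$, we can apply \eqref{Poincare}. The equivalence holds because $\e Z_\e\to0$ and $m_\e-v_0$ does not depend on $y$.
\end{proof}

For $v_\e=u_\e^j$ we denote the two parts by $m_\e^j$ and $Z_\e^j$.

\subsection{The connected domain $\Omega_\e^1$}

Let $c_0:=T^{-1/2}$ and $c_q(t):=\sqrt{2/T}\cos(q\pi t/T)$ for $q\ge1$. These functions form an orthonormal basis of $L^2(0,T)$. For a function $v$ with values in a Hilbert space put $v_q:=\int_0^Tv\,c_q\,dt$ and $\Pi_Nv:=\sum_{q=0}^Nv_qc_q$. The constant in the next lemma does not depend on the spaces, so these may vary with $\e$.

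\begin{lemma}\label{LemCos}
Let $(V,H,V')$ be a Gelfand triple and $v\in L^2(0,T;V)\cap H^1(0,T;V')$. Then for $N\ge1$
\[
\|v-\Pi_Nv\|_{L^2(0,T;H)}^2\le\frac{T}{\pi N}\,\|\partial_tv\|_{L^2(0,T;V')}\|v\|_{L^2(0,T;V)} .
\]
\end{lemma}

\begin{proof}
The functions $s_q(t):=\sqrt{2/T}\sin(q\pi t/T)$, $q\geq1$, are orthonormal and vanish at $0$ and $T$. Hence $d_q:=\int_0^T\partial_tv\,s_q\,dt=-\frac{q\pi}{T}v_q$, and
\[
\frac{q\pi}{T}\|v_q\|_H^2=-\langle d_q,v_q\rangle\le\|d_q\|_{V'}\|v_q\|_V .
\]
Sum over $q>N$, and use the Cauchy--Schwarz inequality and Bessel's inequality in $V'$ and in $V$.
\end{proof}

\begin{proposition}\label{PropConnected}
Every subsequence has a further subsequence along which, for some $u_0^1\in L^2(0,T;H^1(\Omega))$,
\begin{equation}\label{Strong1}
\|u_\e^1-u_0^1\|_{L^2((0,T)\times\Omega_\e^1)}\to0,\qquad
\te u_\e^1\to u_0^1\quad\text{in }L^2(Q;\HH_1).
\end{equation}
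Moreover, every weak limit point $Z^1$ of $Z_\e^1$ along this subsequence satisfies
\begin{equation}\label{Periodic}
Z^1-y\cdot\nabla u_0^1\in L^2(Q;\HH_1^\#).
\end{equation}
\end{proposition}

\begin{proof}
Let $E:H^1(Y_1)\to H^1(Y)$ be a bounded linear extension operator, and let $\bar v$ be the mean of $v$ over $Y_1$. By Poincar\'e's inequality, the extension $\bar v+E(v-\bar v)$ has its gradient bounded by $C\|\nabla v\|_{L^2(Y_1)}$. Applying it in every cell of $\Oh$, we extend $u_\e^1$ to a sequence $\tilde u_\e$ that is bounded in $L^2(0,T;H^1(\Omega))$. Let $u_0^1$ be the weak limit of a subsequence.

Each cosine coefficient of $\tilde u_\e$ converges weakly in $H^1(\Omega)$, hence strongly in $L^2(\Omega)$ by Rellich's theorem. So $\Pi_N\tilde u_\e\to\Pi_Nu_0^1$ in $L^2(Q)$ for each $N$. On $\Omega_\e^1$ we have $\Pi_N\tilde u_\e=\Pi_Nu_\e^1$. Lemma \ref{LemCos} for $V=\HH_{1,\e}$ and $H=\LL_{1,\e}$, together with \eqref{Apriori}, therefore gives
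\[
\limsup_{\e\to0}\|u_\e^1-u_0^1\|_{L^2((0,T)\times\Omega_\e^1)}\le CN^{-1/2}+\|\Pi_Nu_0^1-u_0^1\|_{L^2(Q)} .
\]
Letting $N\to\infty$ proves the first claim in \eqref{Strong1}. It follows that $\te u_\e^1=\te(u_\e^1-u_0^1)+\te u_0^1\to u_0^1$ in $L^2(Q\times Y_1)$. Lemma \ref{LemSplit} gives the second claim, and also $m_\e^1\to u_0^1$ in $L^2(Q)$.

For \eqref{Periodic}, let $y$ lie on the face $\{y_i=0\}$ of $Y$, let $x$ lie in a fixed compact subset of $\Omega$, and let $\e$ be small. The traces of $u_\e^1$ from adjacent cells agree, so $\te u_\e^1(t,x,y+e_i)=\te u_\e^1(t,x+\e e_i,y)$. This means that
\[
Z_\e^1(t,x,y+e_i)-Z_\e^1(t,x+\e e_i,y)=\frac{m_\e^1(t,x+\e e_i)-m_\e^1(t,x)}{\e}.
\]
Multiply by $\eta\in C_c^\infty(Q)$, integrate over $Q$, and move the shifts onto $\eta$. In the limit, taken weakly in $L^2$ of the face, we get
\[
\int_Q\big(Z^1(t,x,y+e_i)-Z^1(t,x,y)\big)\eta\,dx\,dt=-\int_Qu_0^1\,\partial_i\eta\,dx\,dt .
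\]
So $Z^1$ increases by $\partial_iu_0^1$ from this face to the opposite one, as does $y\cdot\nabla u_0^1$.
\end{proof}

\subsection{The disconnected domain $\Omega_\e^2$}

The averaged reaction rates and initial values are
\begin{align*}
F^j(t,z_1,z_2)&:=\int_{Y_j}f^j(t,y,z_j)\,dy+\int_\Gamma h^j(t,y,z_1,z_2)\,d\sigma,\\
U_0^j&:=\theta_j^{-1}\big(|Y_j|u_\ini^j+|\Gamma|u_{\ini,\Gamma}^j\big).
\end{align*}
Given $u_0^1$ from Proposition \ref{PropConnected}, we \emph{define} $u_0^2\in H^1(0,T;L^2(\Omega))$ as the solution of
\begin{equation}\label{ODE}
\theta_2\,\partial_tu_0^2=F^2(t,u_0^1,u_0^2),\qquad u_0^2(0)=U_0^2 .
\end{equation}
It exists and is unique by Picard iteration in $L^2(\Omega)$, because $F^2$ is uniformly Lipschitz in $(z_1,z_2)$ and bounded at the origin. Write $u_0:=(u_0^1,u_0^2)$ and
\[
F_\e^j(t,x):=\int g^j\big(t,y,\te u_\e(t,x,y)\big)\,d\mu^j(y).
\]
By \ref{A2} we have, almost everywhere in $Q$,
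\begin{equation}\label{Lip}
|F_\e^j-F^j(t,u_0)|\le C\big(\|\te u_\e^1-u_0^1\|_{\LL_1}+\|\te u_\e^2-u_0^2\|_{\LL_2}\big).
\end{equation}

\begin{proposition}\label{PropDisconnected}
Along the subsequence of Proposition \ref{PropConnected}, $\te u_\e^2\to u_0^2$ in $L^2(Q;\HH_2)$.
\end{proposition}

\begin{proof}
For $k\in K_\e$, the indicator function $\phi$ of $\e(k+\overline{Y_2})$ belongs to $\HH_{2,\e}$ and has $\DD\phi=0$. Insert it in \eqref{Weak} and divide by $\e^n$. This gives
\begin{equation}\label{MeanODE}
\theta_2\,\partial_tm_\e^2=F_\e^2\qquad\text{in }(0,T)\times\Oh .
\end{equation}
Put $\rho_\e(t):=\|m_\e^2(t)-u_0^2(t)\|_{L^2(\Oh)}$. Subtract \eqref{ODE} from \eqref{MeanODE}, integrate in time, and use \eqref{Lip} with $\te u_\e^2=m_\e^2+\e Z_\e^2$:
\[
\rho_\e(t)\le\rho_\e(0)+C\int_0^t\Big(\rho_\e+\e\|Z_\e^2\|_{L^2(\Omega;\LL_2)}+\|\te u_\e^1-u_0^1\|_{L^2(\Omega;\LL_1)}\Big)ds .
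\]
Gronwall's inequality and Lemma \ref{LemSplit} yield
\begin{equation}\label{Error}
\sup_{[0,T]}\rho_\e\le C\Big(\rho_\e(0)+\e+\|\te u_\e^1-u_0^1\|_{L^2(Q;\LL_1)}\Big).
\end{equation}
By \ref{A3} and Lemma \ref{LemTwoScale}, $\te U_\e^2$ converges in $L^2(\Omega;\LL_2)$, so $m_\e^2(0)=M_2\te U_\e^2\to U_0^2$ in $L^2(\Omega)$. With \eqref{Strong1}, the right-hand side of \eqref{Error} tends to zero. Since $m_\e^2=0$ on $\Lambda_\e$ and $|\Lambda_\e|\to0$, we obtain $m_\e^2\to u_0^2$ in $L^2(Q)$. Now apply Lemma \ref{LemSplit}.
\end{proof}

\section{Derivation of the macroscopic model}\label{SecMacro}

It remains to identify the limits of the gradients and the equation for $u_0^1$. Put
\[
a_j(\psi,\chi):=\int A^j\DD_y\psi\cdot\DD_y\chi\,d\mu^j .
\]
By \eqref{Poincare} and the Lax--Milgram lemma, for $i=1,\dots,n$ there is a unique $w_i\in\HH_1^\#$ with $\int_\Gamma w_i\,d\sigma=0$ and
\begin{equation}\label{Cell}
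a_1(y_i+w_i,\psi)=0\qquad\text{for all }\psi\in\HH_1^\#.
\end{equation}
This is the weak form of the periodic cell problem
\begin{align*}
\nabla_y\cdot\big(D^1(e_i+\nabla_yw_i)\big)&=0&&\text{in }Y_1,\\
D^1(e_i+\nabla_yw_i)\cdot\nu&=\nabla_\Gamma\cdot\big(D_\Gamma^1\nabla_\Gamma(y_i+w_i)\big)&&\text{on }\Gamma .
\end{align*}

\begin{proposition}\label{PropGradients}
Let $u_1^1:=\sum_i\partial_iu_0^1\,w_i$. Along the subsequence of Proposition \ref{PropConnected},
\[
\te\DD u_\e^1\rightharpoonup\DD_y\big(y\cdot\nabla u_0^1+u_1^1\big),\qquad
\te\DD u_\e^2\rightharpoonup0
\]
weakly in $L^2(Q;\LL_1)^n$ and $L^2(Q;\LL_2)^n$, respectively.
\end{proposition}

\begin{proof}
Since $\te\DD u_\e^j=\DD_yZ_\e^j$, it suffices to identify $\DD_yZ^j$ for an arbitrary weak limit point $Z^j$ of the bounded sequence $Z_\e^j$. Let $\eta\in C_c^\infty(Q)$, and let $\psi\in\HH_j^\#$ be extended periodically. For small $\e$ the function $\phi:=\e\,\eta(t,x)\psi(x/\e)$ vanishes on $\Lambda_\e$ up to a null set and is admissible in \eqref{WeakInt}. The functions
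\[
\phi,\qquad\partial_t\phi,\qquad\DD\phi-\eta\,(\DD_y\psi)(x/\e)
\]
are of order $\e$ in $L^2(0,T;\LL_{j,\e})$. Hence \eqref{WeakInt}, \eqref{Apriori} and \eqref{Unfold} give
\[
\int_Q\int A^j\DD_yZ_\e^j\cdot\DD_y\psi\;\te\eta\,d\mu^j\,dx\,dt=O(\e).
\]
As $\te\eta\to\eta$ uniformly, we obtain $\int_Qa_j(Z^j,\psi)\eta\,dx\,dt=0$. By separability, almost everywhere in $Q$ we have $a_j(Z^j,\psi)=0$ for all $\psi\in\HH_j^\#$.

For $j=2$ take $\psi=Z^2$; then $\DD_yZ^2=0$. For $j=1$ take $\psi=Z^1-y\cdot\nabla u_0^1-u_1^1$, which lies in $\HH_1^\#$ by \eqref{Periodic}. By \eqref{Cell} we get $a_1(\psi,\psi)=a_1(Z^1,\psi)=0$, so $\DD_y\psi=0$.
\end{proof}

The homogenized diffusion matrix is
\[
\hd_{il}:=a_1(y_i+w_i,y_l+w_l)=a_1(y_i+w_i,y_l),
\]
where the second equality is \eqref{Cell}. It is symmetric and nonnegative. The macroscopic model reads
\begin{equation}\label{Macro}
\begin{aligned}
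(|Y_1|+|\Gamma|)\,\partial_tu_0^1-\nabla\cdot(\hd\nabla u_0^1)&=F^1(t,u_0^1,u_0^2)&&\text{in }Q,\\
(|Y_2|+|\Gamma|)\,\partial_tu_0^2&=F^2(t,u_0^1,u_0^2)&&\text{in }Q,\\
\hd\nabla u_0^1\cdot\nu&=0&&\text{on }(0,T)\times\partial\Omega,\\
u_0^j(0)&=U_0^j&&\text{in }\Omega .
\end{aligned}
\end{equation}
A weak solution is a pair with $u_0^1\in L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')$ and $u_0^2\in H^1(0,T;L^2(\Omega))$ that satisfies \eqref{ODE}, $u_0^1(0)=U_0^1$ and, for almost every $t$ and all $\phi\in H^1(\Omega)$,
\begin{equation}\label{MacroWeak}
\theta_1\langle\partial_tu_0^1,\phi\rangle+\int_\Omega\hd\nabla u_0^1\cdot\nabla\phi\,dx=\int_\Omega F^1(t,u_0)\phi\,dx .
\end{equation}
Below, $P_\Gamma(y)$ is the orthogonal projection onto the tangent space of $\Gamma$ at $y$.

\begin{theorem}\label{Main}
Under \ref{A1}--\ref{A3}, problem \eqref{Macro} has a unique weak solution $u_0$. Let $u_1^1=\sum_i\partial_iu_0^1\,w_i$. Then, for the whole sequence, $\te u_\e^j\to u_0^j$ in $L^2(Q;\HH_j)$, and:
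\begin{enumerate}[label=(\roman*)]
\item $u_\e^j\to u_0^j$ and $u_\e^j|_{\Ge}\to u_0^j$ strongly in the two-scale sense in $L^p$, for $j=1,2$ and all $1\le p\le2$;
\item $\nabla u_\e^1\to\nabla u_0^1+\nabla_yu_1^1$ and $\nabla_{\Ge}u_\e^1\to P_\Gamma\nabla u_0^1+\nabla_\Gamma u_1^1$ in the two-scale sense;
\item $\nabla u_\e^2\to0$ and $\nabla_{\Ge}u_\e^2\to0$ in the two-scale sense.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a subsequence and $u_0^1$ as in Proposition \ref{PropConnected}, and $u_0^2$ from \eqref{ODE}. Along this subsequence, Propositions \ref{PropConnected}--\ref{PropGradients} and Lemma \ref{LemTwoScale} give all the stated convergences. The condition on $\Lambda_\e$ in that lemma follows from the first claim in \eqref{Strong1}. By \eqref{Lip} we also have $F_\e^1\to F^1(t,u_0)$ in $L^2(Q)$.

Insert $\phi\in C^\infty(\overline Q)$ with $\phi(T)=0$ in \eqref{WeakInt} for $j=1$, and unfold the left-hand side by \eqref{Unfold}. The integral over $\Lambda_\e$ is $O(|\Lambda_\e|^{1/2})$ by \eqref{Apriori}. Uniformly for $x\in\Oh$ we have
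\[
\te\phi-\phi\to0,\qquad\te\partial_t\phi-\partial_t\phi\to0,\qquad\te\DD\phi-\sum_l\partial_l\phi\,\DD_yy_l\to0 .
\]
By Proposition \ref{PropGradients}, the diffusion term therefore tends to
\[
\sum_{i,l}\int_Qa_1(y_i+w_i,y_l)\,\partial_iu_0^1\,\partial_l\phi\,dx\,dt=\int_Q\hd\nabla u_0^1\cdot\nabla\phi\,dx\,dt .
\]
Using \ref{A3} on the right-hand side, we arrive at
\[
\int_Q\Big(-\theta_1u_0^1\partial_t\phi+\hd\nabla u_0^1\cdot\nabla\phi-F^1(t,u_0)\phi\Big)dx\,dt=\theta_1\int_\Omega U_0^1\phi(0)\,dx .
\]
Since $C^\infty(\overline\Omega)$ is dense in $H^1(\Omega)$, test functions with compact support in time show that $\partial_tu_0^1\in L^2(0,T;H^1(\Omega)')$ and that \eqref{MacroWeak} holds. General test functions then give $u_0^1(0)=U_0^1$. So $u_0$ is a weak solution.

If $(v^1,v^2)$ is the difference of two weak solutions, we test the equation for $v^j$ with $v^j$. As $\hd$ is nonnegative and $F^j$ is Lipschitz,
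\[
\frac{d}{dt}\sum_j\theta_j\|v^j\|_{L^2(\Omega)}^2\le C\sum_j\theta_j\|v^j\|_{L^2(\Omega)}^2,
\]
and so $v^1=v^2=0$. Thus the limits do not depend on the subsequence, and the whole sequence converges.
\end{proof}

\section{Discussion}\label{SecDiscussion}

Theorem \ref{Main} contains Proposition 5, Corollary 1 and Theorem 2 of \cite{Gahn}. It adds the endpoint $p=2$ in the inclusions. The reason is that \eqref{MeanODE} holds in every cell, whereas shifts are only available away from $\partial\Omega$.

It matters that the mean, and not $u_\e^2$ itself, is compared with $u_0^2$. Assumption \ref{A3} allows $u_\ini^2\neq u_{\ini,\Gamma}^2$. In that case $\te u_\e^2(0)-u_0^2(0)$ does not tend to zero in $L^2(\Omega;\LL_2)$, so a direct energy comparison starts with an error of order one. The mean with respect to $\mu^2$ is conserved by the diffusion and does not see this initial layer. By \eqref{Error} it converges uniformly in time. The proof also shows that the only property of the initial values in the inclusions that we need, besides boundedness, is the strong convergence of their cell means.

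\appendix

\section{Two-scale convergence and unfolding}\label{AppTwoScale}

We recall the definition of two-scale convergence \cite{Allaire,NeussRadu,Nguetseng} and its well-known relation to unfolding \cite{CDG}. Let $(G_\e,\lambda_\e,G,\lambda)$ be either $(\Omega_\e^j,dx,Y_j,dy)$ or $(\Ge,\e\,d\sigma,\Gamma,d\sigma)$, and let $\|\cdot\|_{p,\e}$ be the norm of $L^p((0,T)\times G_\e,dt\,d\lambda_\e)$. For time-independent functions, omit $t$ everywhere.

\begin{definition}
A sequence with $\|v_\e\|_{2,\e}\le C$ converges to $v_0\in L^2(Q\times G)$ in the two-scale sense if
\[
\int_0^T\!\!\int_{G_\e}v_\e\,\phi\Big(t,x,\frac x\e\Big)d\lambda_\e\,dt\to\int_Q\int_Gv_0\,\phi\,d\lambda\,dx\,dt
\]
for all continuous $\phi$ on $\overline Q\times\R^n$ that are $Y$-periodic in the last variable. The convergence is strong in $L^p$ if also $\|v_\e\|_{p,\e}\to\|v_0\|_{L^p(Q\times G)}$. If no exponent is named, $p=2$.
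\end{definition}

In the bulk, the convergence extends by density to test functions that are $L^2$ in $(t,x)$ with values in the continuous periodic functions.

\begin{lemma}\label{LemTwoScale}
Let $\|v_\e\|_{2,\e}\le C$. Two-scale convergence to $v_0$ is equivalent to $\te v_\e\rightharpoonup v_0$ in $L^2(Q\times G)$. Strong two-scale convergence is equivalent to $\te v_\e\to v_0$ in $L^2(Q\times G)$, together with $\|v_\e\|_{L^2((0,T)\times\Lambda_\e)}\to0$ if $G_\e=\Omega_\e^1$. It implies strong two-scale convergence in $L^p$ for $1\le p\le2$.
\end{lemma}

\begin{proof}
By \eqref{Unfold}, the uniform continuity of $\phi$ and $|\Lambda_\e|\to0$, the left-hand side in the definition equals $\int_Q\int_G\te v_\e\,\phi\,d\lambda\,dx\,dt+o(1)$. The test functions are dense in $L^2(Q\times G)$, which proves the first claim. Also by \eqref{Unfold},
\[
\|v_\e\|_{p,\e}^p=\|\te v_\e\|_{L^p(Q\times G)}^p+\|v_\e\|_{L^p((0,T)\times\Lambda_\e)}^p,
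\]
where the last term is present only for $G_\e=\Omega_\e^1$. A weakly convergent sequence in $L^2$ converges strongly if and only if the upper limit of its norms is at most the norm of the limit. This gives the second claim, and H\"older's inequality gives the third.
\end{proof}

\section{The compactness criterion for the inclusions}\label{AppCriterion}

Theorem 1 of \cite{Gahn} concerns sequences that need not solve an equation. Lemmas \ref{LemSplit} and \ref{LemCos} reduce it to the scalar Kolmogorov--Riesz theorem, and give it with $\HH_2$ in place of the fractional spaces used there. Let $\Omega_\delta:=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>\delta\}$, and let $\Omega_{\e,\delta}^2$ be the union of the inclusions whose cells lie in $\Omega_\delta$.

\begin{proposition}
Let $\|v_\e\|_{L^2(0,T;\HH_{2,\e})}+\|\partial_tv_\e\|_{L^2(0,T;\HH_{2,\e}')}\le C$. For $0<r<\delta$ put
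\[
\omega_{\e,\delta}(r):=\max_{l\in\Z^n,\ |\e l|\le r}\|v_\e(\cdot,\cdot+\e l)-v_\e\|_{L^2((0,T)\times\Omega_{\e,\delta}^2)},
\]
and assume that $\lim_{r\to0}\limsup_{\e\to0}\omega_{\e,\delta}(r)=0$ for all small $\delta$. Then there are a subsequence and $v_0\in L^2(Q)$ such that $\te v_\e\to v_0$ in $L^p(\Omega;L^2(0,T;\HH_2))$ for all $1\le p<2$.
\end{proposition}

\begin{proof}
Write $\te v_\e=m_\e+\e Z_\e$ as in Lemma \ref{LemSplit}, and pass to a subsequence with $m_\e\rightharpoonup v_0$ in $L^2(Q)$. Let $|\xi|\le r/2$ and $\sqrt n\,\e\le r/2$. For almost every $x\in\Omega_{2\delta}$, the cell of $x$ lies in $\Omega_\delta$, and the cell of $x+\xi$ is its translate by $\e l$. Here $l$ is one of the $2^n$ vectors in $\lfloor\xi/\e\rfloor+\{0,1\}^n$, and $|\e l|\le r$. Integrating $m_\e=\te v_\e-\e Z_\e$ over $Y_2$, we get
\[
\|m_\e(\cdot,\cdot+\xi)-m_\e\|_{L^2((0,T)\times\Omega_{2\delta})}\le C\big(\omega_{\e,\delta}(r)+\e\big).
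\]
Each cosine coefficient of $m_\e$ obeys the same bound in $L^2(\Omega_{2\delta})$. Translations are continuous on any finite number of terms of the sequence, so the Kolmogorov--Riesz theorem applies. Each coefficient thus converges in $L^2_{\mathrm{loc}}(\Omega)$.

The maps $M_2\te:\LL_{2,\e}\to L^2(\Omega)$ are uniformly bounded and commute with $\Pi_N$. So Lemma \ref{LemCos} gives $\|m_\e-\Pi_Nm_\e\|_{L^2(Q)}\le CN^{-1/2}$. Hence $m_\e\to v_0$ in $L^2((0,T)\times\Omega_\delta)$ for every $\delta$. By H\"older's inequality, the norm of $m_\e-v_0$ in $L^p(\Omega\setminus\Omega_\delta;L^2(0,T))$ is at most $C|\Omega\setminus\Omega_\delta|^{1/p-1/2}$. Since $\e Z_\e\to0$ in $L^2(Q;\HH_2)$, the claim follows.
\end{proof}

\end{document}
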